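\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage[shortlabels]{enumitem}

\newtheorem{definition}{Definition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}
\theoremstyle{remark}
\newtheorem{example}[definition]{Example}

\newcommand{\A}{\mathcal A}
\newcommand{\bu}{{\bf u}}
\newcommand{\Lu}{\mathcal L(\bu)}
\newcommand{\til}{\widetilde}
\newcommand{\Fst}{\textsc{Fst}}
\newcommand{\Lst}{\textsc{Lst}}

\begin{document}

\title{A short proof of the Zero Defect Conjecture\\ for marked morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Labb\'e, Pelantov\'a and Starosta proved that a fixed point of a primitive marked morphism has palindromic defect zero or infinity, provided that the complete return words to letters are palindromes or the morphism has a conjugate other than itself. We give a short proof from the definitions, based on counting the occurrences of a word and of its reversal. One more counting argument shows that the proviso can be dropped.
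\end{abstract}

\section{Introduction}

A word $x$ has at most $|x|+1$ distinct palindromic factors, the empty word included \cite{DJP}. The amount by which it misses this bound is its \emph{palindromic defect} $D(x)$, introduced in \cite{BHNR}. For instance, $D(0110)=0$ and $D(011010011)=1$. The defect $D(\bu)$ of an infinite word $\bu$ is the supremum of the defects of its factors.

The Zero Defect Conjecture of Blondin Mass\'e, Brlek, Garon and Labb\'e \cite{BBGL} asserts that a non-periodic fixed point of a primitive morphism has defect $0$ or $+\infty$. Bucci and Vaslet \cite{BV} refuted it on three letters. Labb\'e, Pelantov\'a and Starosta \cite{LPS} established it on two letters, and obtained the following result for marked morphisms (see Definition~\ref{def:marked}) on any alphabet. As in \cite{PS}, a morphism is called \emph{stationary} if it is its own only conjugate.

\begin{theorem}[\cite{LPS}]\label{th:main}
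Suppose that $\bu$ is fixed by a primitive marked morphism $\varphi$ and that $D(\bu)<+\infty$. Suppose also that every complete return word to a letter in $\bu$ is a palindrome, or that $\varphi$ is not stationary. Then $D(\bu)=0$.
\end{theorem}

The proof in \cite{LPS}, the only one we know, finds a cycle in an extension graph of some factor and transports it by the morphism to arbitrarily long factors. It rests on the characterizations of zero and finite defect by mirror returns \cite{BDGZ,BPS13}, on the relation between factor and palindromic complexity for words of finite defect \cite{BPS13}, on the formula for the second difference of factor complexity, and on the structure theorem for marked morphisms with a palindromic fixed point \cite{LP}.

We keep the plan of \cite{LPS} but need none of these results. The only fact we quote is that fixed points of primitive morphisms are uniformly recurrent. We use one graph $G(q)$, which records the non-palindromic factors $aqb$, in place of the two graphs of \cite{LPS}. The proof has three steps.
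\begin{enumerate}
\item The morphism transports $G(q)$. For this, non-palindromes must go to non-palindromes, which is seen by following one mismatch (Lemma~\ref{lem:Phi}). We never need to know that palindromes go to palindromes, and so the structure theorem is avoided.
\item A cycle in $G(q)$ raises the defect at the moment when its last edge appears in $\bu$ (Lemma~\ref{lem:lacuna}). This replaces all considerations of complexity.
\item If the defect is positive, a cycle is formed by shortest words that occur in a certain factor a different number of times than their reversals (Lemma~\ref{lem:cycle}). This replaces the three-case analysis of \cite{LPS}.
\end{enumerate}

Pelantov\'a and Starosta \cite[Section~5]{PS} list among their open questions whether the second assumption of Theorem~\ref{th:main} is needed. We know of no earlier answer, and we show that it is not needed.

\begin{theorem}\label{th:strong}
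Every fixed point of a primitive marked morphism has defect $0$ or $+\infty$.
\end{theorem}

Section~\ref{sec:prelim} fixes the notation. Sections~\ref{sec:marked} and~\ref{sec:graphs} carry out the three steps. Theorem~\ref{th:main} is deduced in Section~\ref{sec:proof}, together with the binary case. Section~\ref{sec:stationary} adds the argument for Theorem~\ref{th:strong}, and Section~\ref{sec:comments} contains comments.

\section{Preliminaries}\label{sec:prelim}

\subsection{Factors and their occurrences}

Throughout, $\A$ is a finite alphabet with at least two letters; on one letter every defect is zero. The set of factors of $\bu\in\A^{\mathbb N}$ is $\Lu$, the empty word is $\varepsilon$, and the reversal of $x$ is $\til x$. For $x\neq\varepsilon$, we write $x^-$ for $x$ without its last letter. A \emph{complete return word} to a nonempty word $p$ is a factor of $\bu$ in which $p$ occurs exactly twice, as a prefix and as a suffix.

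Let $|x|_z$ be the number of occurrences of a nonempty word $z$ in $x$, and put
\[
\delta_z(x)=|x|_z-|x|_{\til z}=|x|_z-|\til x|_z .
\]
This number is zero whenever $x$ or $z$ is a palindrome.

\subsection{Palindromic defect}

Of two palindromic suffixes of $x$, the shorter is a prefix of the longer and hence occurs in $x^-$. So adding a letter at the end of a word, or symmetrically at its beginning, creates at most one new palindrome \cite{DJP}. In particular, the defect never decreases when a word is extended, and $D(\bu)$ is the supremum of the defects of the prefixes of $\bu$.

Call a nonempty prefix $x$ of $\bu$ a \emph{lacuna} if all its palindromic suffixes occur in $x^-$. We have $D(x)=D(x^-)+1$ if $x$ is a lacuna, and $D(x)=D(x^-)$ otherwise. Thus \emph{$D(\bu)$ is the number of lacunas of $\bu$}.

\subsection{Morphisms}

A morphism $\varphi:\A^*\to\A^*$ is \emph{primitive} if for some $k$ every word $\varphi^k(a)$, $a\in\A$, contains all letters. Then no $\varphi(a)$ is empty, and $|\varphi^n(a)|\to+\infty$. A fixed point $\bu$ of such a morphism is \emph{uniformly recurrent}: each of its factors occurs in all sufficiently long factors \cite[Chapter~5]{Q}. If moreover $D(\bu)<+\infty$, then $\bu$ contains arbitrarily long palindromes. Every factor then lies in a palindromic factor, so $\Lu$ is closed under reversal.

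Morphisms $\varphi$ and $\psi$ are \emph{conjugate} if there is a word $w$ such that $\varphi(x)w=w\psi(x)$ for all $x\in\A^*$, or such that $\psi(x)w=w\varphi(x)$ for all $x\in\A^*$. The maps $\Fst(\varphi),\Lst(\varphi):\A\to\A$ send $a$ to the first and the last letter of $\varphi(a)$, respectively.

\section{Marked morphisms}\label{sec:marked}

We spell out the definition of \cite{LP,LPS}, where $\varphi_L$ and $\varphi_R$ are called the leftmost and the rightmost conjugate.

\begin{definition}\label{def:marked}
A morphism $\varphi$ is \emph{marked} if there are morphisms $\varphi_L,\varphi_R$ and words $s,t$ such that $\Fst(\varphi_L)$ and $\Lst(\varphi_R)$ are permutations of $\A$ and
\begin{equation}\label{eq:conj}
\varphi_R(x)\,s=s\,\varphi(x),\qquad \varphi(x)\,t=t\,\varphi_L(x)\qquad\text{for all }x\in\A^*.
\end{equation}
\end{definition}

If $s=t=\varepsilon$, then $\varphi$ is stationary. Indeed, in this case $\varphi=\varphi_L=\varphi_R$, whereas a conjugacy with $w\ne\varepsilon$ would make $\Fst(\varphi)$ or $\Lst(\varphi)$ constant.

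Following \cite{LP,LPS}, we consider the map
\[
\Phi(x)=s\,\varphi(x)\,t=\varphi_R(x)\,st=st\,\varphi_L(x).
\]
It satisfies $\Phi(xy)=\varphi_R(x)\Phi(y)=\Phi(x)\varphi_L(y)$. By induction,
\begin{equation}\label{eq:Phi}
\Phi^n(xy)=\varphi_R^n(x)\,\Phi^n(y)=\Phi^n(x)\,\varphi_L^n(y)\qquad\text{for all } n\geq 1.
\end{equation}
Call $n$ \emph{admissible} if it is a positive multiple of $(\#\A)!$. For such $n$ and every letter $a$, the word $\varphi_L^n(a)$ begins with $a$ and the word $\varphi_R^n(a)$ ends with $a$.

Part (I) of the next lemma appears in \cite{LP,LPS}. Part (II) is derived there from the structure theorem; we prove it directly.

\begin{lemma}\label{lem:Phi}
Let $\bu$ be fixed by a primitive marked morphism $\varphi$. Let $q\in\A^*$, $a,b\in\A$, and let $n$ be admissible.
\begin{enumerate}[\rm(I)]
\item If $aqb\in\Lu$, then $a\Phi^n(q)b\in\Lu$.
\item If $q$ is not a palindrome, then neither is $\Phi^n(q)$.
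\item If $sqt\neq\varepsilon$, then $|\Phi^k(q)|\to+\infty$ as $k\to+\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(I) Any $x\in\Lu$ extends to a factor $yxz$ with $|y|\ge|s|$ and $|z|\ge|t|$. By \eqref{eq:conj}, $\varphi(y)$ ends with $s$ and $\varphi(z)$ begins with $t$, so $\Phi(x)$ occurs in $\varphi(yxz)\in\Lu$. Hence $\Phi$ maps $\Lu$ into itself. By \eqref{eq:Phi}, the factor $\Phi^n(aqb)=\varphi_R^n(a)\Phi^n(q)\varphi_L^n(b)$ contains $a\Phi^n(q)b$.

(II) The word $q$ begins with $yc$ and ends with $d\til y$ for some word $y$ and letters $c\ne d$. By \eqref{eq:Phi}, $\Phi^n(q)$ begins with $\Phi^n(y)c$ and ends with $d\,\Phi^n(\til y)$. The words $\Phi^n(y)$ and $\Phi^n(\til y)$ have the same length, namely $|\varphi_R^n(y)|+|\Phi^n(\varepsilon)|$. So $c$ and $d$ occupy symmetric positions in $\Phi^n(q)$.

(III) The word $\Phi(q)$ is nonempty and $\Phi^k(q)$ contains $\varphi^{k-1}(\Phi(q))$.
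\end{proof}

\section{Graphs of non-palindromic extensions}\label{sec:graphs}

\begin{definition}
For $q\in\Lu$, let $G(q)$ be the bipartite graph on a left and a right copy of $\A$ in which the left vertex $a$ is joined to the right vertex $b$ when $aqb$ belongs to $\Lu$ and is not a palindrome. We identify this edge with the word $aqb$.
\end{definition}

The word $aqb$ is a palindrome exactly when $a=b$ and $q=\til q$. So parts (I) and (II) of Lemma~\ref{lem:Phi} give the following.

\begin{corollary}\label{cor:lift}
If $\bu$ is fixed by a primitive marked morphism, $q\in\Lu$ and $n$ is admissible, then $G(q)$ is a subgraph of $G(\Phi^n(q))$.
\end{corollary}

The next two lemmas relate cycles to the defect. They involve no morphism, and they play the role of the corresponding statements on the graphs $\Gamma(q)$ and $\Theta(q)$ in Sections~5 and~7 of \cite{LPS}.

\begin{lemma}\label{lem:lacuna}
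If $G(q)$ contains a cycle, then $\bu$ has a lacuna longer than $q$.
\end{lemma}

\begin{proof}
Let $S$ consist of the edges of the cycle and their reversals. Let $x$ be the shortest prefix of $\bu$ that contains, for each $e\in S$, at least one of $e$ and $\til e$. Clearly $|x|>|q|$. By minimality, $x$ ends with some $e\in S$ such that neither $e$ nor $\til e$ occurs in $x^-$.

Write $e=av$ with $a\in\A$. Every vertex of the cycle lies on two of its edges, so $S$ contains a word $a'v$ with $a'\neq a$. Both $a'v$ and its reversal have fewer letters $a$ than $e$, so neither is a suffix of $x$. One of them therefore occurs in $x^-$. Hence $v$ or $\til v$ occurs in $x^-$.

Let $p$ be a palindromic suffix of $x$. We cannot have $|p|=|e|$, as $e$ is not a palindrome. We cannot have $|p|>|e|$, as $p$ would begin with $\til e$ and $\til e$ would occur in $x^-$. So $p$ is a factor of $v$, hence also of $\til v$, and it occurs in $x^-$. Thus $x$ is a lacuna.
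\end{proof}

\begin{lemma}\label{lem:cycle}
Let $\Lu$ be closed under reversal and $D(\bu)>0$. Then there are $q,r\in\Lu$ and $a,b\in\A$ such that $G(q)$ contains a cycle, $r$ begins and ends with the same letter, and $\delta_{aqb}(r)\ne0$.
\end{lemma}

\begin{proof}
Take a lacuna $x$ and its longest palindromic suffix $p$. Since $p$ occurs in $x^-$, some suffix $r$ of $x$ is a complete return word to $p$. It begins and ends with the same letter and, being longer than $p$, it is not a palindrome.

Let $v$ be the longest common prefix of $r$ and $\til r$, and let $z$ be the prefix of $r$ of length $|v|+1$. Then $p$ is a proper prefix of $z$. In both $r$ and $\til r$, the word $p$ occurs only as a prefix and a suffix, so $z$ can occur only as a prefix. Hence $\delta_z(r)=1$.

Now choose a shortest nonempty word $y$ with $\delta_y(r)\neq0$. Letters are palindromes, so $y=aqb$ with $a,b\in\A$. Moreover $|q|+1\le|v|$, because $|y|\le|z|$. Both $r$ and $\til r$ begin with $v$ and end with $\til v$, so they have the same prefix and the same suffix of length $|q|+1$. Every occurrence of a word, except as a prefix, is preceded by a letter, and every occurrence, except as a suffix, is followed by one. Counting in $r$ and in $\til r$ and subtracting, we obtain for every letter $d$
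\begin{equation}\label{eq:flow}
\sum_{c\in\A}\delta_{cqd}(r)=\delta_{qd}(r)=0,\qquad
\sum_{c\in\A}\delta_{dqc}(r)=\delta_{dq}(r)=0,
\end{equation}
where the zeros come from the minimality of $y$.

A word $cqd$ with $\delta_{cqd}(r)\ne0$ is not a palindrome and occurs in $r$ or in $\til r$, so it is an edge of $G(q)$. These edges form a nonempty set, and by \eqref{eq:flow} no vertex lies on exactly one of them. A finite forest with an edge has a leaf, so they contain a cycle.
\end{proof}

\begin{example}
The prefix $011010011$ of the Thue--Morse word is a lacuna, with $p=11$ and $r=11010011$. The shortest words $y$ with $\delta_y(r)\ne0$ have length $4$. For $y=1101$, $1100$, $0100$, $0101$ the values are $1,-1,1,-1$, and these four words form a cycle in $G(10)$.
\end{example}

\section{Proof of the conjecture for marked morphisms}\label{sec:proof}

The assumption on return words is used through one observation. For letters $a,b$ and a nonempty palindrome $p$, inclusion--exclusion and $\delta_{ab}(p)=0$ give
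\begin{equation}\label{eq:glue}
\delta_{ab}(ypz)=\delta_{ab}(yp)+\delta_{ab}(pz)\qquad\text{for all }y,z\in\A^*.
\end{equation}

\begin{lemma}\label{lem:balance}
Let $p$ be a nonempty palindrome all of whose complete return words are palindromes. If $x\in\Lu$ begins and ends with $p$, then $\delta_{ab}(x)=0$ for all $a,b\in\A$.
\end{lemma}

\begin{proof}
If $p$ occurs in $x$ at most twice, then $x$ is a palindrome. Otherwise, apply \eqref{eq:glue} at an inner occurrence of $p$ and use induction on $|x|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Suppose that $0<D(\bu)<+\infty$. Then $\Lu$ is closed under reversal, and we take $q,r,a,b$ from Lemma~\ref{lem:cycle}. By Corollary~\ref{cor:lift} and Lemma~\ref{lem:lacuna}, for every admissible $n$ there is a lacuna longer than $\Phi^n(q)$. There are only finitely many lacunas, so Lemma~\ref{lem:Phi}(III) forces $sqt=\varepsilon$. In particular,
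\begin{equation}\label{eq:rest}
s=t=\varepsilon,\qquad \delta_{ab}(r)\ne0,\qquad r\in\Lu\text{ begins and ends with the same letter }c.
\end{equation}
Thus $\varphi$ is stationary and, by Lemma~\ref{lem:balance}, some complete return word to $c$ is not a palindrome. This contradicts the assumption.
\end{proof}

The binary theorem of \cite{LPS} is a special case.

\begin{corollary}
A fixed point $\bu$ of a primitive morphism $\varphi$ on $\{0,1\}$ is periodic or has defect $0$ or $+\infty$.
\end{corollary}

\begin{proof}
If $\varphi(0)$ and $\varphi(1)$ commute, they are powers of one word and $\bu$ is periodic. Otherwise $\varphi(01)\ne\varphi(10)$. As long as the images of $0$ and $1$ begin with the same letter, move that letter to their ends. Each move shortens the longest common prefix of the images of $01$ and $10$, so the process stops, and it yields $\varphi_L$. Symmetrically we obtain $\varphi_R$. Hence $\varphi$ is marked. Complete return words to letters have the form $01^k0$ or $10^k1$, so Theorem~\ref{th:main} applies.
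\end{proof}

\section{Stationary morphisms}\label{sec:stationary}

The following fact is known \cite{GJWZ,BPS11}. We include its proof for completeness.

\begin{lemma}\label{lem:longpal}
If $D(\bu)<+\infty$, then $\bu$ contains a nonempty palindrome all of whose complete return words are palindromes.
\end{lemma}

\begin{proof}
Take a nonempty palindromic factor $p$ longer than all lacunas, and a complete return word $f$ to $p$. Let $x$ be the shortest prefix of $\bu$ containing $f$ or $\til f$. By symmetry, assume that $x$ ends with $f$. As $x$ is not a lacuna, it has a palindromic suffix $y$ that does not occur in $x^-$. Since $p$ occurs in $x^-$, the word $y$ is longer than $p$. So $y$ contains $p$ twice, and $|y|\ge|f|$. If $|y|>|f|$, then $y$ begins with $\til f$ and $\til f$ occurs in $x^-$, contrary to the choice of $x$. Hence $f=y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:strong}]
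Suppose that $0<D(\bu)<+\infty$. The derivation of \eqref{eq:rest} did not use the second assumption of Theorem~\ref{th:main}, so \eqref{eq:rest} holds and $\varphi=\varphi_L=\varphi_R$. Write $\delta=\delta_{ab}$, and take $p$ from Lemma~\ref{lem:longpal}. By uniform recurrence, there is an admissible $n$ such that $\psi=\varphi^n$ satisfies $\psi(c)=ypz$ for some words $y,z$. We compare $\delta(\psi(r))$ and $\delta(\psi(\til r))$ in two ways.

For every letter $d$, the word $\psi(d)$ begins and ends with $d$. Let $x=x_1\cdots x_k$ with $x_i\in\A$. An occurrence of a two-letter word in $\psi(x)$ either lies in a block $\psi(x_i)$ or crosses a boundary between two blocks, where it reads $x_ix_{i+1}$. Therefore
\[
\delta(\psi(x))=\delta(x)+\sum_{i=1}^k\delta(\psi(x_i)).
\]
The sum is the same for $x=r$ and $x=\til r$. Hence
\[
\delta(\psi(r))-\delta(\psi(\til r))=\delta(r)-\delta(\til r)=2\delta(r)\ne0 .
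\]

On the other hand, each $x\in\{r,\til r\}$ belongs to $\Lu$ and begins and ends with $c$. So $\psi(x)=yfz$, where $f\in\Lu$ begins and ends with $p$. Applying \eqref{eq:glue} twice and then Lemma~\ref{lem:balance}, we get
\[
\delta(\psi(x))=\delta(yp)+\delta(f)+\delta(pz)=\delta(yp)+\delta(pz).
\]
This value does not depend on $x$, a contradiction.
\end{proof}

\section{Comments}\label{sec:comments}

\begin{itemize}
\item The assumption that the morphism is marked cannot be omitted. The counterexample of \cite{BV} is the fixed point of $a\mapsto aabcacba$, $b\mapsto aa$, $c\mapsto a$. Its factors $ab,cb,ca,ba,bc,ac$ form a cycle in $G(\varepsilon)$. However, every conjugate of the morphism maps $b$ to $aa$ and $c$ to $a$, so the images no longer distinguish the extending letters and Corollary~\ref{cor:lift} is not available.

\item The counting behind \eqref{eq:flow} is standard for $k$-abelian equivalence; see \cite{KSZ}. In that language, the proof of Lemma~\ref{lem:cycle} takes the least $k$ for which $r$ and $\til r$ are not $k$-abelian equivalent. The use of the longest common prefix of $r$ and $\til r$ goes back at least to \cite{BPS11}, and the arguments with palindromic suffixes follow the pattern of \cite{DJP,BPS11}.

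\item The separation of blocks from boundaries in Section~\ref{sec:stationary} was suggested by the complex of Barge and Diamond \cite{BD}, in which transitions between letters have edges of their own. No result of that paper is used.
\end{itemize}

\end{document}
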